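\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}
\title{Infima and intervals of separation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A separation problem asks for a set that contains one of two given disjoint enumerable (c.e.) sets and misses the other. A.~Shen~\cite{shen} developed a general scheme for priority constructions. His final application of it says that no unsolvable separation problem is minimal under weak (Muchnik) reducibility. We strengthen this theorem.

We show that the weak degrees of separation problems form a distributive lattice (Theorem~\ref{th:inf}), and that \emph{every countable distributive lattice embeds into it below any given unsolvable problem $q$}. The embedding can be placed above a given problem $p<q$, provided that some enumerable set solves $p$ but not $q$ (Theorem~\ref{th:interval}). A strictly smaller problem can also be made so close to $q$ that no hyperarithmetical oracle tells the two apart, and weak equivalence to $q$ is $\Pi^1_1$-complete (Theorem~\ref{th:hyp}). The tool is a construction scheme in which countable infima take the place of a priority ordering (Theorem~\ref{th:scheme}).

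Later work on these questions has mostly dealt with the larger lattice $\mathcal{E}_w$ of weak degrees of all nonempty $\Pi^0_1$ classes in $2^\N$. Binns~\cite{binns} proved a splitting theorem for it. Binns and Simpson~\cite{bs} embedded all countable distributive lattices below every nonzero element, and Binns, Shore and Simpson~\cite{bss} proved density. Cole and Simpson~\cite{cs} showed that the order of $\mathcal{E}_w$ is $\Pi^1_1$-complete, and Shafer~\cite{shafer} that its theory is undecidable. The last four results use general $\Pi^0_1$ classes, whereas every problem constructed below is a separation problem. Under strong (Medvedev) reducibility, separation problems were studied by Cenzer and Hinman~\cite{ch1,ch2}. There they are densely ordered, but have no nontrivial meets and do not form a lattice. We do not settle whether their weak degrees are dense without the proviso above.

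\medskip
\fbox{\textbf{1}} We identify a pair $\langle A_0,A_1\rangle$ of disjoint enumerable sets with the partial computable function that equals $i$ on $A_i$, and call this function a \emph{problem}. Every program defines a problem if outputs other than $0$ and $1$ are ignored. A \emph{solution} of $p$ is a sequence in $2^\N$ that extends $p$, that is, the characteristic sequence of a separator. An oracle \emph{solves} $p$ if it computes a solution. Let $U(p)$ be the set of such oracles. It does not change when $p$ is changed at finitely many points. A problem is \emph{unsolvable} if it has no computable solution.

Weak reducibility $p\le q$ means that $U(q)\subset U(p)$. We write $p\equiv q$ if $U(p)=U(q)$. The problem $p\vee q$ that copies $p$ on even numbers and $q$ on odd numbers satisfies $U(p\vee q)=U(p)\cap U(q)$. The following lemma will let us realize unions as well.

\begin{lemma}\label{lem:refute}
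Suppose that $X$ solves none of the problems $p_1,\dots,p_m$, and let $v\colon\N^m\to\{0,1\}$ be total and $X$-computable. Then there is $x\in\N^m$ such that $p_j(x_j)$ is defined and equals $1-v(x)$ for all $j=1,\dots,m$.
\end{lemma}

\begin{proof}
We use induction on $m$; for $m=0$ there is nothing to prove. For each $x'\in\N^{m-1}$ the function $y\mapsto v(x',y)$ is not a solution of $p_m$. So $p_m(y)=1-v(x',y)$ for some $y$. Let $y(x')$ be the first such $y$ found in an $X$-computable search. Now apply the induction hypothesis to the total $X$-computable function $x'\mapsto v(x',y(x'))$.
\end{proof}

\medskip
\fbox{\textbf{2}} Let $L_0\subset L_1\subset\dots$ be a computable sequence of finite sets, given as lists, with union $L$. Let $p_c$ (for $c\in L$) be a computable family of problems, and let $q$ be one more problem. Consider all pairs $(n,x)$ where $x\colon L_n\to\N$. We number these pairs effectively, in such a way that \emph{the number of $(n,x)$ exceeds all the values of $x$}, and identify each pair with its number. Define the problem $s=\Inf(q;\,p_c)$ by
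\[
s(n,x)=i \quad\Longleftrightarrow\quad q(n)=i \ \text{ and }\ p_c(x(c))=i \text{ for all } c\in L_n .
\]
On numbers that do not represent pairs, $s$ is undefined.

\begin{theorem}\label{th:inf}
$U(s)=U(q)\cup\bigcup_{c\in L}U(p_c)$. Hence the weak degrees of separation problems form a sublattice of the distributive lattice $\mathcal{E}_w$, and every computable sequence of problems has an infimum in this sublattice.
\end{theorem}

\begin{proof}
If $G$ is a solution of $q$, then $(n,x)\mapsto G(n)$ is a solution of $s$. If $Y$ is a solution of $p_c$, we answer $Y(x(c))$ when $c\in L_n$. Only finitely many $n$ remain, and for them we answer $G(n)$ using a finite table. So $Y$ solves $s$.

Conversely, suppose that $X$ computes a solution $V$ of $s$ and solves no $p_c$. By Lemma~\ref{lem:refute}, for every $n$ there is $x$ such that $p_c(x(c))=1-V(n,x)$ for all $c\in L_n$. With oracle $X$ we search for such an $x$ and put $H(n)=V(n,x)$. If we had $q(n)=1-H(n)$, then $s(n,x)=1-V(n,x)$, which is impossible. So $H$ is a solution of $q$.
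\end{proof}

We denote finite and countable infima by $\wedge$ and $\bigwedge$.

\begin{remark}
The product $\langle A_0\times B_0,A_1\times B_1\rangle$ underlying this construction is known to be the meet for Ershov's many-one reducibility of pairs (Dvornikov and Rybina, see~\cite{bazhenov}). The nonuniform argument in Lemma~\ref{lem:refute} is of the kind used by Jockusch~\cite{jockusch} for bounded diagonally noncomputable functions.
\end{remark}

\medskip
\fbox{\textbf{3}} A binary string $\sigma$ is \emph{consistent} with a problem if the two agree wherever both are defined. For $Z\in2^\N$, let $Z[\sigma]$ be the result of replacing the first $|\sigma|$ bits of $Z$ by $\sigma$. A \emph{condition} is a subset of $2^\N$. We say that a problem $s^*$ and a string $\sigma$ \emph{secure} a condition $\A$ for a problem $s$ if
\begin{enumerate}
\item $s^*$ is obtained from $s$ by removing finitely many points from its domain;
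\item $\sigma$ is consistent with $s^*$;
\item $Z[\sigma]\in\A$ for every solution $Z$ of $s$.
\end{enumerate}
A sequence of conditions $\A_0,\A_1,\dots$ is \emph{securable} if the following holds. Given $k$, a program for a problem $s$, and a program for a total computable map $M\colon2^\N\to2^\N$, one can compute a program for $s^*$, and compute with oracle $\mathbf{0}''$ a string $\sigma$, so that $s^*$ and $\sigma$ secure $M^{-1}(\A_k)$ for $s$.

Trees below are subtrees of $\N^{<\N}$, and paths are infinite.

\begin{theorem}\label{th:scheme}
Let $\A_0,\A_1,\dots$ be a securable sequence, let $q$ be a problem, and let $T$ be a computable tree. There is a problem $r$ such that
\begin{enumerate}
\item[\textup{(a)}] $r\le q$;
\item[\textup{(b)}] if $X$ solves $r$ but not $q$, then $T$ has a path computable in $X''$;
\item[\textup{(c)}] for every path $\alpha$ of $T$, the problem $r$ has a solution $Y\le_T\alpha\oplus\mathbf{0}''$ that belongs to all $\A_k$.
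\end{enumerate}
A program for $r$ can be computed from programs for $q$, for $T$, and for the operation $s\mapsto s^*$.
\end{theorem}

\begin{proof}
A \emph{label} is a triple $c=(a,\sigma,g)$, where $a\in\N$ and $\sigma,g$ are binary strings such that $a\le|g|$ and $|\sigma|\le|g|$. Let $L_n$ be the finite set of labels with $|g|\le n$. We use these sets in the operation $\Inf$. Each label defines two total computable maps from $2^\N$ to itself:
\[
N_c(Y)(n,x)=\begin{cases} g(n), & n<|g|,\\ Y(x(c)), & n\ge|g|,\end{cases}
\qquad\qquad M_c(Y)=N_c(Y)[\sigma].
\]
On numbers that do not represent pairs, $N_c(Y)$ is $0$. For a sequence of labels $\nu=(c_0,\dots,c_{k-1})$, let $M_\nu=M_{c_0}\circ\dots\circ M_{c_{k-1}}$ (the identity if $k=0$). Let $\bar\nu$ be the sequence of the first components of these labels.

The recursion theorem provides, uniformly in the data, a computable family of problems $r_\nu$ with the following properties.
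\begin{itemize}
\item If $\bar\nu\notin T$, then $r_\nu=q$.
\item If $\bar\nu\in T$, then $r_\nu=s_\nu^*$. Here $s_\nu=\Inf(q;\,r_{\nu c})$, with $c$ ranging over all labels, and $s_\nu^*$ is the problem computed for the data $|\nu|$, $s_\nu$, $M_\nu$.
\end{itemize}
Let $r=r_\Lambda$, where $\Lambda$ is the empty sequence. For $\bar\nu\in T$ the problems $r_\nu$ and $s_\nu$ differ at finitely many points, so Theorem~\ref{th:inf} gives
\[
U(r_\nu)=U(q)\cup\bigcup_c U(r_{\nu c}). \tag{$*$}
\]
This proves (a).

(b) Suppose that $X$ solves $r$ but not $q$. Let $E$ be the set of all $\nu$ such that $X$ solves $r_\nu$. It contains $\Lambda$. If $\nu\in E$, then $r_\nu\ne q$, so $\bar\nu\in T$, and by $(*)$ we have $\nu c\in E$ for some $c$. The set $E$ is $\Sigma^0_3$ relative to $X$, and hence enumerable with oracle $X''$. So $X''$ computes an infinite sequence of labels with all prefixes in $E$. Their first components form a path of $T$.

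(c) Fix a solution $G\le_T\mathbf{0}'$ of $q$. We choose labels $c_0,c_1,\dots$ in turn, so that $\nu_k=(c_0,\dots,c_{k-1})$ satisfies $\bar\nu_k=\alpha{\upharpoonright}k$. Given $\nu_k$, find the string $\sigma_k$ that together with $r_{\nu_k}$ secures $M_{\nu_k}^{-1}(\A_k)$ for $s_{\nu_k}$. Put $c_k=(\alpha(k),\sigma_k,g_k)$, where $g_k$ is the prefix of $G$ of length $\max(\alpha(k),|\sigma_k|)$. This sequence of labels is computable in $\alpha\oplus\mathbf{0}''$.

Define $Y_k,Z_k\in2^\N$ for all $k$ simultaneously by
\[
Z_k=N_{c_k}(Y_{k+1}),\qquad Y_k=Z_k[\sigma_k].
\]
By our choice of numbering, the values $Z_k(z)$ and $Y_k(z)$ depend only on $c_k$ and on values of $Y_{k+1}$ below $z$. So these equations are a recursion on $z$, and they determine sequences computable in $\alpha\oplus\mathbf{0}''$.

We claim that $Z_k$ extends $s_{\nu_k}$ and $Y_k$ extends $r_{\nu_k}$. We check this at each point $z$ by induction on $z$, for all $k$ at once. Suppose that $s_{\nu_k}(z)=i$, where $z=(n,x)$. If $n<|g_k|$, then $Z_k(z)=G(n)=q(n)=i$. Otherwise $c_k\in L_n$, so $r_{\nu_{k+1}}(x(c_k))=i$. Since $x(c_k)<z$, the induction hypothesis gives $Z_k(z)=Y_{k+1}(x(c_k))=i$. Now suppose that $r_{\nu_k}(z)=i$. Then $s_{\nu_k}(z)=i$, so $Z_k(z)=i$. Since $\sigma_k$ is consistent with $r_{\nu_k}$, we also have $Y_k(z)=i$. The claim is proved.

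Thus $Y=Y_0$ is a solution of $r$. For every $k$ we have $Y_k=Z_k[\sigma_k]\in M_{\nu_k}^{-1}(\A_k)$ and $Y=M_{\nu_k}(Y_k)$. Therefore $Y\in\A_k$.
\end{proof}

\begin{remark}
In the games of~\cite{shen}, the requests of a strategy must stabilize. Here each strategy works on a problem of its own, so it may change its restraints infinitely often without injuring the others. On the other hand, our conditions concern a separator and not the enumeration process. So Theorem~\ref{th:scheme} complements the general theorem of~\cite{shen} and does not contain it.
\end{remark}

\medskip
\fbox{\textbf{4}} We need one family of securable conditions. Let $\Phi_0,\Phi_1,\dots$ be the oracle machines. The proof below adapts Sacks' preservation strategy (see~\cite{soare}).

\begin{theorem}\label{th:avoid}
Let $C$ be an enumerable set that does not solve a problem $u$. Then the conditions
\[
\A_k=\{\,Y\mid \Phi_k^{C\oplus Y}\text{ is not a solution of }u\,\}
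\]
form a securable sequence. The operation $s\mapsto s^*$ depends computably on programs for $C$ and $u$.
\end{theorem}

\begin{proof}
Given $k$, $s$ and $M$, let $\Psi$ be a machine such that $\Psi^{C\oplus Y}=\Phi_k^{C\oplus M(Y)}$ for all $Y$. A \emph{witness for $n$} is a triple $(\tau,\sigma,i)$, where $\tau,\sigma$ are binary strings and $i\in\{0,1\}$, with the following property: on input $n$, the machine $\Psi$ outputs $i$ within $|\tau|$ steps, reading only $\tau$ from its first oracle and $\sigma$ from its second. Fix an effective numbering of triples. Let $C_t$, $s_t$, $u_t$ be the finite parts enumerated by stage $t$. We write $\tau\sqsubset C$ if $\tau$ is a prefix of the characteristic sequence of $C$.

We maintain a finite list, initially empty, whose entry in position $n=0,1,\dots$ is a witness $(\tau_n,\sigma_n,i_n)$ for $n$. This entry is \emph{refuted} if $u(n)=1-i_n$. Stage $t$ has three steps.
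\begin{enumerate}
\item If $\tau_n\not\sqsubset C_t$ for some entry, delete the first such entry and all later ones.
\item Let $\ell$ be the length of the list. If $u_t$ refutes no entry, look for a witness $(\tau,\sigma,i)$ for $\ell$, with number at most $t$, such that $\tau\sqsubset C_t$ and $\sigma$ is consistent with $s_t$. If there is one, append the least one.
\item For every $z$ in the domain of $s_t$ such that no string $\sigma_n$ on the list has value $1-s_t(z)$ at $z$, put $s^*(z)=s_t(z)$.
\end{enumerate}

Call an entry \emph{permanent} if it is never deleted after being appended. If $\tau\sqsubset C_t$ and $\tau\sqsubset C$, then $\tau\sqsubset C_{t'}$ for all $t'\ge t$. So an entry is permanent exactly when its string $\tau$, and those of all the entries before it, are prefixes of $C$. Hence the permanent entries occupy an initial segment of positions, and they can be recognized with oracle $C$.

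Suppose that there are infinitely many permanent entries. Then none of them is refuted, since otherwise step~2 would eventually stop appending entries. So their values $i_n$ form a $C$-computable solution of $u$, contrary to the assumption. Let $m$ be the finite number of permanent entries.

Let $z$ be a point in the domain of $s$ that lies beyond all the permanent strings $\sigma_n$. Entries appended after $s(z)$ appears do not block $z$ in step~3. Of the finitely many earlier entries, the permanent ones are too short to block $z$, and the others are eventually deleted. So $s^*(z)$ becomes defined, and $s^*$ omits only finitely many points of $s$. Moreover, each permanent $\sigma_n$ is consistent with $s^*$: it is consistent with $s_t$ when appended, and step~3 respects it from then on. It remains to choose $\sigma$.

\emph{Case 1: some permanent entry $(\tau_n,\sigma_n,i_n)$ is refuted.} Take $\sigma=\sigma_n$. Then $\Psi^{C\oplus Z[\sigma]}(n)=1-u(n)$ for every $Z$.

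\emph{Case 2: no permanent entry is refuted.} Take the empty string as $\sigma$. We show that for no solution $Z$ of $s$ does $\Psi^{C\oplus Z}(m)$ converge to $0$ or $1$. Otherwise there is a witness $w$ for $m$ whose strings are prefixes of $C$ and $Z$. No entry in position $m$ is permanent, so there are arbitrarily late stages at which, after step~1, the list consists exactly of the $m$ permanent entries. At a sufficiently late such stage $t$, the witness $w$ is eligible in step~2. So a witness $(\tau',\sigma',i')$ whose number is at most that of $w$ is appended. There are only finitely many such witnesses, so for large $t$ the relation $\tau'\sqsubset C_t$ implies $\tau'\sqsubset C$. The new entry is therefore permanent, a contradiction.

In both cases $s^*$ and $\sigma$ secure $M^{-1}(\A_k)$ for $s$. The existence of a refuted permanent entry is a $\Sigma^0_1$ question relative to $C$. So the oracle $\mathbf{0}''$ decides which case holds and finds $\sigma$.
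\end{proof}

\medskip
\fbox{\textbf{5}} We can now prove the main result. The theorem of~\cite{shen} on nonminimality is the special case where $p$ is solvable, $C$ is empty, and the lattice has one element.

\begin{theorem}\label{th:interval}
Let $p\le q$ be separation problems, and suppose that some enumerable set $C$ solves $p$ but not $q$. Then every countable distributive lattice embeds, with meets and joins preserved, into the weak degrees of the separation problems that lie strictly between $p$ and $q$. In particular, it embeds into the nonzero degrees strictly below any unsolvable separation problem.
\end{theorem}

\begin{proof}
We use a computable sequence of computable trees $T_i$ such that $T_i$ has a unique path $\alpha_i$, and $\alpha_i\equiv_T\mathbf{0}^{(3i+4)}$. Here is the standard way to obtain them. Let $f_0$ be the zero function. Let $f_{j+1}(e)=t+1$ if $\Phi_e^{f_j}(e)$ halts in exactly $t$ steps, and $f_{j+1}(e)=0$ if it does not halt. The tuple $(f_1,\dots,f_n)$ has degree $\mathbf{0}^{(n)}$ and is the unique solution of a $\Pi^0_1$ condition, uniformly in $n$.

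Define problems $r_0,r_1,\dots$ in turn. Put $u_i=q\wedge r_0\wedge\dots\wedge r_{i-1}$. Let $r_i$ be given by Theorem~\ref{th:scheme} for $q$, for $T_i$, and for the conditions of Theorem~\ref{th:avoid} with $C$ and $u_i$. This is legitimate, because $C$ does not solve $u_i$, by induction on $i$. Indeed, $C$ does not solve $u_0=q$. Once $r_i$ is defined, property (b) shows that $C$ does not solve it, since $C''\le_T\mathbf{0}'''$ does not compute $\alpha_i$. The sequence $r_i$ is computable.

Let $Y_i$ be the solution of $r_i$ provided by (c), and let $X_i=C\oplus Y_i$. Then $X_i$ solves $p$ and $r_i$. It does not solve $u_i$, so it solves neither $q$ nor any $r_j$ with $j<i$. Further, $X_i''\le_T\mathbf{0}^{(3i+6)}$ computes no $\alpha_j$ with $j>i$. By (b), $X_i$ does not solve $r_j$ for $j>i$ either.

For a decidable set $I\subset\N$, Theorem~\ref{th:inf} gives a separation problem
\[
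e_I=p\vee\Bigl(q\wedge\bigwedge_{i\ne j}(r_i\vee r_j)\wedge\bigwedge_{i\in I}r_i\Bigr).
\]
Let $W$ be the set of oracles that solve $q$ or at least two of the $r_i$. Then
\[
U(e_I)=U(p)\cap\Bigl(W\cup\bigcup_{i\in I}U(r_i)\Bigr).
\]
An oracle outside $W$ belongs to at most one $U(r_i)$. It follows that $e_{I\cup J}\equiv e_I\wedge e_J$ and $e_{I\cap J}\equiv e_I\vee e_J$. The oracle $X_i$ solves $e_I$ if and only if $i\in I$, so different sets $I$ give different degrees.

Clearly $p\le e_I\le q$. The first inequality is strict, since $C$ does not solve $e_I$. The second is strict if $0\in I$, as $X_0$ shows. We have thus embedded the lattice of decidable sets containing $0$, ordered by reverse inclusion, strictly between $p$ and $q$. This lattice is isomorphic to the Boolean algebra of all decidable sets. That algebra contains a countable atomless Boolean algebra (the finite unions of residue classes modulo powers of $2$), into which every countable distributive lattice embeds.
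\end{proof}

For example, the hypothesis holds whenever $p\le q$ and one of the two enumerable sets that define $p$ computes no separator for $q$.

\medskip
\fbox{\textbf{6}} Other trees give other information. We use two theorems of Kleene (see~\cite[Chapter 16]{rogers}). First, there is a computable sequence of computable trees for which the set of indices of trees without paths is $\Pi^1_1$-complete. Second, some computable tree has a path but no hyperarithmetical path. The idea of using hyperarithmetical theory to obtain intermediate weak degrees comes from~\cite{bss}.

Recall that $p$ is \emph{strongly} reducible to $q$ if a single oracle machine transforms every solution of $q$ into a solution of $p$. By compactness, this relation between programs is arithmetical.

\begin{theorem}\label{th:hyp}
Let $q$ be an unsolvable separation problem.
\begin{enumerate}
\item[\textup{(i)}] There is a separation problem $r<q$ such that every hyperarithmetical oracle that solves $r$ also solves $q$. If $p$ is as in Theorem~\ref{th:interval}, one may require $p<r$.
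\item[\textup{(ii)}] The set of programs for the problems weakly equivalent to $q$ is $\Pi^1_1$-complete.
\item[\textup{(iii)}] The weak degree of $q$ contains infinitely many strong degrees of separation problems.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ and $C$ be as in Theorem~\ref{th:interval}. If none are given, take both to be empty. For a computable tree $T$, apply Theorem~\ref{th:scheme} to $q$, $T$, and the conditions of Theorem~\ref{th:avoid} with $C$ and $u=q$. Let $r_T$ be the join of the resulting problem with $p$. Then $p\le r_T\le q$. If $T$ has no path, then $r_T\equiv q$ by (b). If $T$ has a path, then (c) provides an oracle $C\oplus Y$ that solves $r_T$ but not $q$. So
\[
r_T\equiv q\quad\Longleftrightarrow\quad T\text{ has no path}.
\]

For (i), take a tree with a path but no hyperarithmetical path. Then $r_T<q$. If $X$ is hyperarithmetical, so is $X''$, and (b) shows that $X$ cannot solve $r_T$ without solving $q$. In particular $C$ does not solve $r_T$, so $p<r_T$.

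For (ii), the displayed equivalence gives $\Pi^1_1$-hardness. The set is $\Pi^1_1$ because ``$X$ solves $r$'' is arithmetical in $X$.

If (iii) failed, then $T$ would have no path exactly when $r_T$ is strongly equivalent to one of finitely many fixed problems. This would make a $\Pi^1_1$-complete set arithmetical.
\end{proof}

\begin{remark}
For general $\Pi^0_1$ classes, statement (iii) is due to Simpson and Slaman. Statement (i) shows that the hypothesis of Theorem~\ref{th:interval} is not automatic: it fails for the pair $r<q$.
\end{remark}

\medskip
\fbox{\textbf{7}} Theorem~\ref{th:inf} also allows us to carry Shafer's coding method~\cite{shafer} over to separation problems. We first realize infima with enumerable degrees. In $\mathcal{E}_w$ this was done by Simpson~\cite{simpson}; see~\cite{cdgt} for a related result on separators of enumerable degree.

\begin{lemma}\label{lem:cone}
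For every problem $q$ and every enumerable set $A$ there is a problem $q_A$ such that $U(q_A)=U(q)\cup\{X\mid A\le_T X\}$.
\end{lemma}

\begin{proof}
If $q(n)$ appears at stage $t$, put $q_A(n)=q(n)$ provided that $A_t{\upharpoonright}n\ne A{\upharpoonright}n$. Otherwise leave $q_A(n)$ undefined. Every solution of $q$ is a solution of $q_A$. With oracle $A$ we can find a stage $t$ at which $A_t{\upharpoonright}n$ is final, and answer $q_t(n)$ if it is defined and $0$ otherwise. So $A$ solves $q_A$.

Conversely, let $Y$ be a solution of $q_A$. If $Y$ contradicts $q$ at only finitely many points, it solves $q$. Otherwise, with oracle $Y$ we can find arbitrarily large $n$ such that $q(n)=1-Y(n)$. For such $n$ the value $q_A(n)$ is undefined, so $A{\upharpoonright}n$ is already final when $q(n)$ appears. Thus $A\le_T Y$.
\end{proof}

\begin{theorem}\label{th:undecidable}
The first-order theory of the weak degrees of separation problems is undecidable.
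\end{theorem}

\begin{proof}
Let $d(n)$ be the output of the $n$th program on input $n$, when this output is $0$ or $1$. The problem $d$ has the greatest degree, and every enumerable set that solves it is Turing complete~\cite{js}.

Let $(V,E)$ be a nonempty finite graph. Choose enumerable sets $A_v$, for $v\in V$, such that none of them is computable from the join of the others and their join is incomplete. They can be taken from an infinite independent sequence of enumerable sets (see~\cite{soare}). Put
\[
s_v=d_{A_v},\qquad w=\bigwedge_{v\in V}s_v,\qquad z=d\wedge\bigwedge_{\{u,v\}\in E}(s_u\vee s_v).
\]
We claim that the degrees of the $s_v$ are exactly the meet-irreducible degrees $s$ such that $s\wedge t\equiv w$ for some $t>w$.

If $s_v\equiv x\wedge y$, then $A_v$ solves one of $x,y$, say $x$. Hence $x\le s_v$, so $s_v$ is meet-irreducible. As $t$ we may take $d\wedge\bigwedge_{u\ne v}s_u$, which $A_v$ does not solve. Conversely, let $s$ and $t$ be as in the claim. Some $A_v$ does not solve $t$, so it solves $s$, and $s\le s_v$. By distributivity, $s\equiv\bigwedge_u(s\vee s_u)$, so irreducibility gives $s_u\le s$ for some $u$. Then $s_u\le s_v$, whence $u=v$ and $s\equiv s_v$.

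For $u\ne v$ we have $z\le s_u\vee s_v$ if and only if $\{u,v\}\in E$, as the oracle $A_u\oplus A_v$ shows. So fixed formulas with parameters $w,z$ define all finite graphs. Consider the set of sentences true in every nonempty graph defined by these formulas. It reduces to the theory in question, contains all sentences true in all graphs, and contains only sentences true in all finite graphs. By Lavrov's theorem (see~\cite{eltt}), no set with the last two properties is decidable.
\end{proof}

\end{document}
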